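\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,mathrsfs,tikz-cd,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\J}{\mathrm J}
\newcommand{\M}{\mathscr M}
\newcommand{\tM}{\widetilde{\mathscr M}}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tF}{\widetilde F}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}

\begin{document}
\title[A topological proof of singular Kirwan surjectivity]{A topological proof of Kirwan surjectivity for singular symplectic quotients by circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M_0$ be a possibly singular symplectic quotient of a compact Hamiltonian $S^1$-manifold $M$, and $\tM_0$ its partial desingularization. Delarue, Ramacher and Schmitt showed that every class in $H^*(\tM_0)$ pulled back from $\M_0$ lies in the image of their resolution Kirwan map $H^*_{S^1}(M)\to H^*(\tM_0)$. We give a short proof, in which the class is extended to a neighborhood of $\M_0$ in $M/S^1$ before it is made equivariant. The proof uses neither differential forms on singular spaces nor the equivariant cohomology of the singular level, and it does not quote Kirwan's theorem. We also derive their long exact sequence from excision, and show that their surjection onto $H^{\mathrm{ev}}(\M_0)$ cannot in general be chosen multiplicative.
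\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a Hamiltonian action of $G=S^1$ on a compact connected symplectic manifold $M$ with momentum map $\J\colon M\to\R$, and put
\[
Z:=\J^{-1}(0),\qquad \M_0:=Z/G.
\]
All cohomology in this paper has real coefficients. When $0$ is a regular value, one has $H^*_G(Z)\cong H^*(\M_0)$, and Kirwan \cite{K84} proved that restriction maps $H_G^*(M)$ onto this ring. When $Z$ contains fixed points, the isomorphism fails. One can then blow up the fixed points to obtain the partial desingularization $\beta_0\colon\tM_0\to\M_0$ of \cite{K85,MS}, and with it the \emph{resolution Kirwan map} $\K\colon H_G^*(M)\to H^*(\tM_0)$.

Delarue, Ramacher and Schmitt \cite{DRS} proved two main results in this setting. The first is a long exact sequence comparing $H^*(\M_0)$ with $H^*(\tM_0)$. The second is the surjectivity theorem
\begin{equation}\label{eq:main}
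\beta_0^*\,H^*(\M_0)\subset \K\big(H_G^*(M)\big).
\end{equation}
Together they give a linear surjection $H_G^{\mathrm{ev}}(M)\to H^{\mathrm{ev}}(\M_0)$ if the fixed components in $Z$ have no odd cohomology.

The proof of \eqref{eq:main} in \cite{DRS} enlarges Sjamaar's de Rham complex \cite{Sj} to a complex of resolution forms that admits a Cartan map. It then constructs a comparison map between the Cartan and Borel models of the singular space $Z$. Finally, it quotes the surjectivity of $H_G^*(M)\to H^*_G(Z)$ from the Morse theory of minimally degenerate functions \cite{K84,HK}. More recently, Huang \cite{Hu} has approached the surjection in even degrees through sheaves of Cartan complexes on neighborhoods of $Z$ and equivariant retractions onto $Z$.

Our proof of \eqref{eq:main}, given in Theorem \ref{thm:surj}, avoids the equivariant cohomology of $Z$ altogether. By the continuity of \v Cech cohomology, a class on $\M_0$ extends to $\{\J^2\le t\}/G$ for some $t>0$. It therefore defines an equivariant class on the smooth manifold with boundary $\{\J^2\le t\}$. Beyond this manifold, $\J^2$ is an ordinary Morse--Bott function, and the class extends over one handle after another. The resulting class on $M$ is the required preimage. No retraction onto $Z$ is needed, and the only properties of the blow-up that matter are its equivariance and the absence of fixed points on the strict transform of $Z$.

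The extension over the handles is the classical argument of Atiyah--Bott \cite{AB} and Kirwan \cite{K84}, as presented for circle actions by Tolman--Weitsman \cite[Lemma 3.1]{TW}. We prove it in full in Lemma \ref{lem:ext}. The commutative diagram in our proof is the topological counterpart of the observation in \cite{DRS} that the Cartan map fixes basic forms. The contribution of the present paper is that these two facts and continuity suffice.

Section \ref{sec:setup} fixes the notation and states the standard facts we use. In Section \ref{sec:les} we obtain the long exact sequence from excision. Section \ref{sec:surj} contains the proof of \eqref{eq:main}, which is independent of Section \ref{sec:les}. It ends with the surjection in even degrees and a negative answer to a question of \cite{DRS} about its multiplicativity. No result of \cite{DRS} is used in the proofs.

\section{Background and setup}\label{sec:setup}

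\subsection{Hamiltonian circle actions and partial desingularization}\label{sec:geom}

The critical points of $\J$ are the fixed points of $G$. Let $\F$ be the finite set of components of $M^G$, and let $\F_0$ consist of those contained in $Z$. The normal bundle of $F\in\F$ is a sum $N=\bigoplus_{\lambda\neq0}N_\lambda$ of Hermitian bundles, with $z\in G$ acting on $N_\lambda$ by $z^\lambda$. The local normal form, see \cite[Lemma 3.1]{LT}, identifies a neighborhood of $F$ equivariantly with a neighborhood of the zero section of $N$ in such a way that
\begin{equation}\label{eq:nf}
\J=\J(F)+\phi,\qquad \phi(v):=\frac12\sum_\lambda\lambda|v_\lambda|^2.
\end{equation}
We adopt the conventions of \cite{DRS}. The action on $Z$ is effective, so that its free part $Z^\top$ is open and dense in $Z$, see \cite{SL}. Each $F\in\F_0$ has weights $\lambda$ of both signs.

The blow-up $\beta\colon\mathrm{Bl}_G(M)\to M$ replaces each $N$ by the tautological line bundle
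\[
L=\{(l,v)\in\mathbb P(N)\times N\mid v\in l\},\qquad \beta(l,v)=v.
\]
The \emph{strict transform} $\tZ$ is the closure of $\beta^{-1}(Z^\top)$. Near $\beta^{-1}(F)$, for $F\in\F_0$, it is by \eqref{eq:nf} the restriction of $L$ to
\[
P_F:=\{l\in\mathbb P(N)\mid \phi|_l=0\}.
\]
The set $P_F$ is a smooth hypersurface, since $\phi$ has no critical points off the zero section. It contains no fixed point, since a fixed line lies in a single $N_\lambda$. Hence $\tZ$ is a compact submanifold on which $G$ acts locally freely.

The \emph{partial desingularization} is the orbifold $\tM_0:=\tZ/G$, and $\beta$ induces a map $\beta_0\colon\tM_0\to\M_0$. Over $F\in\F_0$ this map is the fiber bundle $\tF:=P_F/G\to F$, and over the complement of these components it is a homeomorphism.

\subsection{Standard facts}

For a torus $T$ and a $T$-space $X$, we write $H_T^*(X)$ for the singular cohomology of $X\times_TET$. Thus $H_G^*(\mathrm{pt})=\R[x]$ with $\deg x=2$. We denote disc and sphere bundles by $D(E)$ and $S(E)$. Besides the Mayer--Vietoris sequence and the Leray--Hirsch theorem, we use the following facts.

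\smallskip\noindent
\textbf{(A)} \emph{\v Cech cohomology} \cite[Chapter X]{ES}. For a nested family of compact Hausdorff spaces, $\check H^*(\bigcap X_t)=\varinjlim\check H^*(X_t)$. A map of compact pairs $(X,Y)\to(X',Y')$ restricting to a homeomorphism $X\setminus Y\to X'\setminus Y'$ induces an isomorphism in $\check H^*$. The natural map from \v Cech to singular cohomology is bijective for locally contractible compact Hausdorff spaces \cite[Chapter 6]{Sp}. This includes compact orbifolds. It also includes $\M_0$, which is a bundle of cones near each $F\in\F_0$ and an orbifold elsewhere.

\smallskip\noindent
\textbf{(B)} \emph{The Borel construction.} The projection $q\colon X\times_TET\to X/T$ is natural in $X$. If $X$ is a compact manifold with a locally free action, then $q^*\colon H^*(X/T)\to H_T^*(X)$ is an isomorphism.

\smallskip\noindent
\textbf{(C)} \emph{The Gysin sequence.} Let $E\to X$ be a $T$-equivariant complex vector bundle whose Euler class $e$ is not a zero divisor in $H_T^*(X)$. Then $H_T^*(X)\to H_T^*(S(E))$ is surjective with kernel $(e)$.

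\smallskip\noindent
\textbf{(D)} \emph{Attaching handles} \cite[\S4]{Wa}. Let $s<t$ be regular values of a smooth invariant function $f$ on $M$. Suppose that the critical points in $f^{-1}[s,t]$ form nondegenerate critical manifolds on a single level, with negative normal bundles $E_i$. Then $\{f\le t\}$ equivariantly deformation retracts onto $\{f\le s\}$ with the $D(E_i)$ attached along the $S(E_i)$.

\section{Cohomology of the partial desingularization}\label{sec:les}

For $F\in\F_0$, list the weights $\lambda_j$ of its normal bundle with multiplicity. With $\deg x=\deg y=2$, put
\[
e_F^\pm:=\prod_{\pm\lambda_j>0}(y+\lambda_jx),\qquad I_F:=(e_F^+,e_F^-),\qquad A_F:=\R[x,y]/I_F.
\]
The ring $A_F$ appears in Kalkman's computation for quotients of projective spaces \cite{Ka}.

\begin{lem}\label{lem:fiber}
There is an isomorphism $H^*(\tF)\cong H^*(F)\otimes A_F$ of graded $H^*(F)$-modules, under which the pullback from $F$ is $b\mapsto b\otimes1$.
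\end{lem}

\begin{proof}
Let $T:=G\times S^1$ act on $N$, the second factor by scalars. The action on
\[
Q:=\{v\in S(N)\mid\phi(v)=0\}
\]
is locally free, and $Q/T=\tF$. For $p\in F$, let $N_p^\pm$ be the sums of the positive and negative weight spaces. Normalizing the two components of $v$ identifies the fiber $Q_p$ equivariantly with $S(N_p^+)\times S(N_p^-)$.

The Euler classes of $N_p^\pm$ in $H_T^*(\mathrm{pt})=\R[x,y]$ are $e_F^\pm$. These polynomials are nonzero and coprime, so (B) and two applications of (C) give $H^*(Q_p/T)=A_F$. The generators $x,y$ are restrictions of classes in $H_T^*(Q)=H^*(\tF)$, and the Leray--Hirsch theorem applies.
\end{proof}

\begin{rem}
On the fiber $Q_p/T$, the curvature class $[\widetilde\Xi]$ of $\tZ\to\tM_0$ is a nonzero multiple of $x$. The symplectic form $\widetilde\sigma_0$ of $\tM_0$ restricts there to a nonzero multiple of the reduced Fubini--Study form, hence of $d\theta$ with $\theta=\operatorname{Im}\langle v,dv\rangle$. On $Q_p$, the invariant form $\theta$ is a nonzero constant on the generator of the scalars, and it vanishes on the generator of $G$ because $\phi=0$. Thus $[d\theta]$ is a nonzero multiple of $y$. After rescaling the variables, $A_F$ is therefore the ring denoted by $\R[\widetilde\sigma_0|_{\tF},\widetilde\Xi|_{\tF}]/I_F$ in \cite{DRS}.
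\end{rem}

Write $A_F^{>0}$ for the part of positive degree, and set $C^*:=\bigoplus_{F\in\F_0}H^*(F)\otimes A_F^{>0}$. The first main result of \cite{DRS}, Theorem 4.8 there, reads as follows.

\begin{thm}\label{thm:les}
There is a long exact sequence
\[
\cdots\longrightarrow H^k(\M_0)\xrightarrow{\ \beta_0^*\ }H^k(\tM_0)\longrightarrow C^k\longrightarrow H^{k+1}(\M_0)\longrightarrow\cdots.
\]
\end{thm}

\begin{proof}
Let $Y:=\bigcup_{F\in\F_0}F$ and $\widetilde Y:=\beta_0^{-1}(Y)$. By (A), the map $H^*(\M_0,Y)\to H^*(\tM_0,\widetilde Y)$ is an isomorphism. The sequences of the two pairs therefore combine into an exact Mayer--Vietoris sequence
\[
\cdots\to H^k(\M_0)\to H^k(\tM_0)\oplus H^k(Y)\to H^k(\widetilde Y)\to H^{k+1}(\M_0)\to\cdots.
\]
By Lemma \ref{lem:fiber}, the map $H^k(Y)\to H^k(\widetilde Y)$ is injective with cokernel $C^k$. The summands $H^k(Y)$ and their images thus form an acyclic subcomplex. The quotient by this subcomplex is the asserted sequence.
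\end{proof}

\begin{cor}\label{cor:inj}
If $H^{\mathrm{odd}}(F)=0$ for all $F\in\F_0$, then $\beta_0^*$ is injective in even degrees. If moreover $H^{\mathrm{odd}}(\M_0)=0$, then $H^*(\tM_0)\cong H^*(\M_0)\oplus C^*$ as graded vector spaces.
\end{cor}

\begin{proof}
The first hypothesis gives $C^{\mathrm{odd}}=0$. With the second, all connecting maps vanish.
\end{proof}

\section{Singular Kirwan surjectivity}\label{sec:surj}

\subsection{The resolution Kirwan map}

Since $G$ acts locally freely on $\tZ$, fact (B) allows us to define the \emph{resolution Kirwan map} as
\begin{equation}\label{eq:K}
\K\colon H_G^*(M)\xrightarrow{\ \beta^*\ }H_G^*(\tZ)\xrightarrow{\ (q^*)^{-1}\ }H^*(\tM_0).
\end{equation}
This is the map defined in the introduction of \cite{DRS}. The next remark checks that their formulation with differential forms also concerns the maps $\K$ and $\beta_0^*$. It is not needed for the proof.

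\begin{rem}\label{rem:forms}
A resolution form is a form on $Z^\top/G$ whose pullback to $\beta^{-1}(Z^\top)$ extends to $\mathrm{Bl}_G(M)$. As $\beta^{-1}(Z^\top)$ is open and dense in the closed submanifold $\tZ$, such a form is the same as a basic form on $\tZ$, that is, a form on the orbifold $\tM_0$. The map of \cite[Definition 5.2]{DRS} pulls an equivariant form back to $\tZ$ and applies the Cartan map. The latter induces $(q^*)^{-1}$, see \cite[Chapter 5]{GS}, so one obtains \eqref{eq:K}.

The natural map from $H^*(\M_0)$ to resolution cohomology sends the Sjamaar form induced by $\eta\in\Omega(M)$ to $(\beta^*\eta)|_{\tZ}$. This operation is local on $\M_0$, commutes with $d$ and preserves constants. It is therefore a morphism, over $\beta_0$, from Sjamaar's acyclic resolution of the constant sheaf \cite[Section 5]{Sj} to the de Rham resolution on $\tM_0$. Any such morphism induces $\beta_0^*$, see \cite[II.8]{Br}.
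\end{rem}

\subsection{The surjectivity theorem}

We now come to the second main result of \cite{DRS}, Theorem 5.4 there.

\begin{thm}\label{thm:surj}
For every $a\in H^k(\M_0)$ there is a class $\alpha\in H_G^k(M)$ with $\K(\alpha)=\beta_0^*a$.
\end{thm}

Put $M^t:=\{\J^2\le t\}$. The proof requires one lemma, which involves only positive levels of $\J^2$.

\begin{lem}\label{lem:ext}
If $t>0$ is a regular value of $\J^2$, then the restriction $H_G^*(M)\to H_G^*(M^t)$ is surjective.
\end{lem}

\begin{proof}
The critical set of $\J^2$ outside $Z$ consists of the components $F\in\F\setminus\F_0$. Near such a component, \eqref{eq:nf} gives $\J^2=\J(F)^2+2\J(F)\phi+\phi^2$. Hence $F$ is nondegenerate, with negative normal bundle
\[
E_F=\bigoplus_{\lambda\J(F)<0}N_\lambda.
\]
Let $\lambda_1,\dots,\lambda_r$ be the weights of $E_F$. Its Euler class in $H_G^*(F)=H^*(F)[x]$ has degree $2r$ and restricts to $\lambda_1\cdots\lambda_r\,x^r$ at a point. As a polynomial in $x$, it thus has a nonzero real number as leading coefficient, so it is not a zero divisor. By (C), every equivariant class on $S(E_F)$ extends to $D(E_F)$.

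Now let $t'>t$ be a regular value such that $(t,t')$ contains exactly one critical value. By (D), $M^{t'}$ is obtained from $M^t$, up to equivariant homotopy, by attaching some of the $D(E_F)$ along the $S(E_F)$. Given a class on $M^t$, extend its pullback to each $S(E_F)$ over $D(E_F)$. The Mayer--Vietoris sequence then yields an extension to $M^{t'}$. After finitely many such steps we reach $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surj}]
The compact spaces $M^t/G$, $t>0$, have intersection $\M_0$. By (A), $a$ is the restriction of a class $a'\in H^k(M^t/G)$ for some $t>0$, which we may decrease to a regular value of $\J^2$. By Lemma \ref{lem:ext}, the class $q^*a'\in H_G^k(M^t)$ extends to a class $\alpha\in H_G^k(M)$. Since $\beta(\tZ)\subset Z\subset M^t$ and $q$ is natural, the diagram
\[
\begin{tikzcd}
H_G^k(M)\arrow[two heads]{r} & H_G^k(M^t)\arrow{rr}{\beta^*} & & H_G^k(\tZ)\\
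& H^k(M^t/G)\arrow{u}{q^*}\arrow{r} & H^k(\M_0)\arrow{r}{\beta_0^*} & H^k(\tM_0)\arrow{u}{q^*}[swap]{\cong}
\end{tikzcd}
\]
commutes. Therefore $\beta^*\alpha=\beta^*q^*a'=q^*\beta_0^*a$, that is, $\K(\alpha)=\beta_0^*a$.
\end{proof}

\subsection{Consequences and remarks}

Combining the two theorems, we recover \cite[Corollary 5.7]{DRS}.

\begin{cor}\label{cor:even}
If $H^{\mathrm{odd}}(F)=0$ for all $F\in\F_0$, then $\K$ induces a degree-preserving linear surjection
\[
\check\kappa\colon H_G^{\mathrm{ev}}(M)\longrightarrow H^{\mathrm{ev}}(\M_0).
\]
If also $H^{\mathrm{odd}}(\M_0)=0$, its image is all of $H^*(\M_0)$.
\end{cor}

\begin{proof}
By Corollary \ref{cor:inj}, $\beta_0^*$ has a degree-preserving linear left inverse $\pi$ in even degrees. Put $\check\kappa:=\pi\circ\K$. For $a$ of even degree and $\alpha$ as in Theorem \ref{thm:surj}, we have $\check\kappa(\alpha)=a$.
\end{proof}

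In \cite[Remark 5.9]{DRS} it is asked whether $\check\kappa$ is a ring homomorphism when both hypotheses of the corollary hold. In general it is not, whichever left inverse is chosen.

\begin{example}
Let $G$ act on $M=\CP^4$ by $z\cdot[w:u:v]=[w:zu:z^{-1}v]$, where $w\in\C$ and $u,v\in\C^2$. Choose $\J$ so that $Z=\{|u|=|v|\}$. The only fixed point in $Z$ is $[1:0:0]$. Normalizing $|u|=|v|=1$ exhibits its complement in $\M_0$ as a complex line bundle over $\CP^1\times\CP^1$, with fiber coordinate $w^2$. Hence $\M_0$ is the Thom space of this bundle, and
\[
H^{\mathrm{odd}}(\M_0)=0,\qquad \dim H^2(\M_0)=1,\qquad \dim H^4(\M_0)=2.
\]
In particular, $H^*(\M_0)$ is not generated in degree $2$. But $H_G^*(\CP^4)$ is generated by $x$ and the equivariant hyperplane class. So there is no degree-preserving surjective ring homomorphism $H_G^*(M)\to H^*(\M_0)$.
\end{example}

\end{document}
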